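\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\carre}{\hfill$\Box$\medskip}

\title{Bounces for the Nonlinear Schr\"odinger Equation\\ and the Lifshitz--Kagan laws of quantum nucleation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the instantons, or bounces, which describe the decay by tunnelling of a metastable Bose liquid at zero temperature. They are entire solutions of a forward-backward parabolic system, the nonlinear Schr\"odinger equation in imaginary time. In dimensions one, two and three we prove that a bounce exists if and only if the uniform state is metastable, and that the least action is achieved. This is the counterpart, for a conserved density, of the theorem of Coleman, Glaser and Martin. Near the spinodal we find the sharp asymptotics of the action and the limit profile. Near coexistence we establish, in dimension three, the exponent $7/2$ predicted by Lifshitz and Kagan in 1972, as well as their explicit constant for spherically symmetric bounces.
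\end{abstract}

\noindent{\bf MSC (2020)} Main: 35Q55, 35A15, 35B40. Secondary: 35K40, 35Q89, 49Q20, 82C26.

\section{Introduction}

This paper deals with the decay by tunnelling of the solution $\Psi=1$ of
\begin{equation}\tag{NLS}
i\p_t\Psi+\Delta\Psi=V'(|\Psi|^2)\Psi,\qquad x\in\R^d,\quad d\in\{1,2,3\}.
\end{equation}
The potential $V\in C^2([0,\infty))\cap C^\infty((0,\infty))$ will always satisfy:

\medskip
\noindent{\bf (A1)} $V(1)=V'(1)=0$ and $V''(1)>0$.

\medskip
\noindent{\bf (A2)} For some $\alpha\in[1,4)$, some $C_0>0$ and all $\rho\ge0$,
$$|V'(\rho)|\le C_0(1+\rho^\alpha),\qquad \rho V''(\rho)\ge C_0^{-1}\rho^\alpha-C_0.$$

\noindent The uniform state is called {\it metastable} if $\inf V<0$. The standard example is the cubic-quintic potential
\begin{equation}\label{cq}
V(\rho)=(\rho-a)(\rho-1)^2,\qquad 0<a<1,
\end{equation}
which represents a liquid at pressure $-a$. The Lee--Huang--Yang nonlinearity of quantum droplets \cite{Pe} is also allowed.

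At zero temperature a metastable liquid is expected to decay at a rate $e^{-B/\hbar}$, where $B$ is the least action of a {\it bounce}, that is, of a motion in imaginary time which leaves the uniform state and returns to it (\cite{LK}, \cite{Co}). In imaginary time $\Psi$ and $\overline\Psi$ become two independent positive functions $p$ and $q$ (see \cite{LNP}, \cite{FA}), which solve
\begin{equation}\tag{B}
\p_tp=\Delta p-V'(pq)\,p,\qquad -\p_tq=\Delta q-V'(pq)\,q\qquad\mbox{in }\R\times\R^d.
\end{equation}
The density $\rho=pq$ and the current $j=p\nabla q-q\nabla p$ satisfy $\p_t\rho+\dv j=0$.

For a relativistic scalar field the bounce solves an elliptic equation. Its existence is a theorem of Coleman, Glaser and Martin \cite{CGM}, extended in \cite{BeL} and \cite{BrL}. The problem with a conserved density goes back to Lifshitz and Kagan \cite{LK} and underlies the theory of quantum cavitation in helium. It has been treated by formal asymptotics and by numerical computations (\cite{HM}, \cite{Gu}, and the survey \cite{Ba}), but we know of no proof that a bounce exists. The homoclinic orbits of forward-backward systems found in \cite{CFM}, \cite{BD} concern superquadratic Hamiltonians and the zero state. System (B) is also a viscous mean field game \cite{LL} with a non-monotone coupling. In that context, \cite{CT} treats bounded time intervals on the torus, and \cite{CC} constructs brake and heteroclinic orbits for first order games with finite mass and a nonlocal coupling. Here the mass and the time interval are infinite, and there is no confinement.

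\medskip
{\bf Notation and function spaces.} The operators $\nabla$, $\dv$ and $\Delta$ act on $x$. Norms, convolutions and integrals without further indication are taken over $\R^{1+d}$. We always write $u=\rho-1$ and $\theta=d/(d+2)$. By $f\asymp g$ we mean $C^{-1}g\le f\le Cg$.

Let $\E$ be the set of pairs $\omega=(u,j)\in L^1_{loc}$ such that $\rho\ge0$, $\sqrt\rho-1\in L^2$, $\p_tu+\dv j=0$, and
$$K(\omega)=\int\frac{|j|^2}{4\rho}<\infty,\qquad G(\omega)=\int|\nabla\sqrt\rho|^2=\int\frac{|\nabla\rho|^2}{4\rho}<\infty$$
(with $0/0=0$). The set $\E$ and the functional $A=K+G$ are convex. A pair is {\it radial} if it is invariant under the action of $O(d)$. It is {\it reversible} if $u$ is even and $j$ is odd in $t$.

\medskip
{\bf Variational structure.} The action is
$$S=A+W,\qquad\mbox{where}\quad W(\omega)=\int V(\rho).$$
By a {\it bounce} we mean a smooth positive solution $(p,q)$ of (B) such that $\rho$ is bounded, $\rho\not\equiv1$ and $(u,j)\in\E$. The dilation $\omega_b(t,x)=(u,b^{-1}j)(t/b^2,x/b)$ multiplies $A$ by $b^d$ and $W$ by $b^{d+2}$. We set
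\begin{equation}\label{B}
B(V)=\inf_{\omega\in\E,\ W(\omega)<0}\ \max_{b>0}S(\omega_b)
=(1-\theta)\,\theta^{d/2}\inf_{\omega\in\E,\ W(\omega)<0}\frac{A(\omega)^{1+d/2}}{(-W(\omega))^{d/2}},
\end{equation}
and we denote by $B_{\rm rad}(V)$ the same infimum over radial pairs.

\begin{theo}\label{exist}
Assume (A1) and (A2). A bounce exists if and only if $\inf V<0$. In this case:

(i) $0<B(V)<\infty$, and every bounce has action at least $B(V)$.

(ii) There is a bounce of action $B(V)$ such that $q(t,x)=p(-t,x)$. Its density is bounded away from zero and tends to $1$ as $|(t,x)|\to\infty$. The state $\Psi_0=p(0,\cdot)$ has the same energy as the uniform state: $\int_{\R^d}|\nabla\Psi_0|^2+V(\Psi_0^2)\,dx=0$.

(iii) If $d\ge2$, statements (i) and (ii) also hold for radial bounces, with $B_{\rm rad}(V)$ in place of $B(V)$.
\end{theo}

\subsection{The spinodal limit and the thin-wall limit}

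The metastable range has two ends, which correspond to $a\to1$ and $a\to0$ in \eqref{cq}. In the next two theorems the potentials satisfy (A1), and (A2) with fixed $\alpha$ and $C_0$.

At the spinodal the speed of sound vanishes. Suppose that $V(1+u)\simeq\e^2u^2+\gamma u^3$ and write
\begin{equation}\label{ansatz}
u=-\frac{\e^2}{\gamma}\,U(4\e^2t,2\e x),\qquad j=-\frac{2\e^3}{\gamma}\,J(4\e^2t,2\e x).
\end{equation}
Then formally $A\simeq\mu_\e A_0$ and $W\simeq\mu_\e W_0$, where
$$\mu_\e=\frac{\e^{4-d}}{2^{d+2}\gamma^2},\qquad A_0=\int|J|^2+|\nabla U|^2,\qquad W_0=\int U^2-U^3 .$$
Let $\E_0$ be the Hilbert space of pairs with $U,\nabla U,J\in L^2$ and $\p_tU+\dv J=0$. Define $B_0$ by \eqref{B} with $\E_0,A_0,W_0$ in place of $\E,A,W$. A {\it ground state} is a critical point of $A_0+W_0$ on $\E_0$ which achieves this infimum. It solves
\begin{equation}\label{KP}
\p_t^2U+\Delta\Big(U-\Delta U-\frac32U^2\Big)=0 .
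\end{equation}
For $d=1$ this is the equation of the solitary waves of KP-I (see \cite{dBS}), with $t$ as the transverse variable.

\begin{theo}\label{spin}
Assume that $V_\e''(1)=2\e^2$ and that, as $\e\to0$, $V_\e\to V_0$ in $C^3$ near $1$, with $V_0'''(1)=6\gamma\neq0$. Then $0<B_0<\infty$ and
$$\lim_{\e\to0}\frac{B(V_\e)}{\e^{4-d}}=\frac{B_0}{2^{d+2}\gamma^2}.$$
If $\e_n\to0$, any sequence of least action bounces for $V_{\e_n}$, rescaled as in \eqref{ansatz} and suitably translated, has a subsequence converging in $\E_0$ to a ground state.
\end{theo}

At the other end the liquid nearly coexists with the vacuum, and its pressure $-\delta$ is small. For $d=3$, Lifshitz and Kagan replaced the liquid by an incompressible fluid surrounding a spherical cavity of radius $R(t)$, with surface tension $\sigma$. In our units the action of this model is
$$\int_\R\Big(\pi R^3\dot R^2+4\pi\sigma R^2-\frac{4\pi}3\delta R^3\Big)dt .$$
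Its value on the motion from $R=0$ to $R=3\sigma/\delta$ and back is $T_*\delta^{-7/2}$, where
\begin{equation}\label{LK}
T_*=8\pi\sqrt\sigma\int_0^{3\sigma}r^{5/2}\sqrt{1-\frac r{3\sigma}}\;dr=\frac{135\sqrt3\,\pi^2}{16}\,\sigma^4 .
\end{equation}

\begin{theo}\label{thin}
Let $d=3$. Assume that $V_0$ satisfies (A1), that $V_0(0)=0<V_0'(0)$ and that $V_0>0$ on $(0,1)\cup(1,\infty)$. Assume that $V_\delta(0)=-\delta$ and that $V_\delta-V_0=O(\delta)$ in $C^2([0,M])$ for each $M$. Let $\sigma=2\int_0^1\sqrt{V_0(s^2)}\,ds$. Then
$$\lim_{\delta\to0^+}\delta^{7/2}B_{\rm rad}(V_\delta)=\frac{135\sqrt3\,\pi^2}{16}\,\sigma^4,$$
and there is $c>0$ such that $c\,\delta^{-7/2}\le B(V_\delta)\le B_{\rm rad}(V_\delta)$ for small $\delta>0$.
\end{theo}

Thus the formula of \cite{LK} is exact in the spherical class in which it was proposed, and its exponent holds without any symmetry. We do not prove that $B=B_{\rm rad}$: rearrangements and spatial reflections do not respect the continuity equation. Our results concern the action $B$; the semiclassical formula for the decay rate itself is not addressed.

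\subsection{Scheme of the proof of Theorem \ref{exist}}

We first truncate the potential. Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take $n>2$ so large that $V,V',V''>0$ on $[n,\infty)$. Define $V_n$ by $V_n=V$ on $[0,n]$ and $V_n''=\zeta(\cdot/n)V''$, and put $V_\infty=V$. Then $V_n\le V$, the function $V_n'$ is bounded and Lipschitz if $n<\infty$, and
\begin{equation}\label{Vn}
-C\le V_n'(\rho)\le C\big(1+\min(\rho,n)^\alpha\big),\qquad \rho V_n''(\rho)\ge C_0^{-1}\rho^\alpha{\bf 1}_{\{\rho<n\}}-C_0,
\end{equation}
with $C=C(\alpha,C_0)$. The first step is a constrained minimization of the type used in \cite{CGM} and \cite{BrL}.

\begin{prop}\label{min}
Let $\inf V<0$ and $n<\infty$. Then $0<B(V_n)\le B(V)<\infty$. There is a reversible $\omega=(u,j)\in\E$, of action $B(V_n)$ for the potential $V_n$, which minimizes on $\E$ the convex functional $\omega'\mapsto A(\omega')+\int V_n'(\rho)\,u'$. If $d\ge2$, the same is true with $B_{\rm rad}$ and a radial $\omega$.
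\end{prop}

At this stage $\rho$ could vanish, so no Euler--Lagrange equation is available. Excluding the vacuum is the main difficulty. We use the fact that $\log p$ and $\log q$ are both semiconvex in $x$ up to bounded errors, so that an upper bound on $pq$ forces a lower bound.

\begin{prop}\label{reg}
Let $w\in L^2\cap L^\infty$ and let $(u,j)$ minimize $A(\omega')+\int wu'$ on $\E$. Then $\rho\asymp1$, $\rho=pq$ and $j=p\nabla q-q\nabla p$, where $p$ and $q$ are positive strong solutions of
\begin{equation}\label{lin}
\p_tp=\Delta p-wp,\qquad-\p_tq=\Delta q-wq\qquad\mbox{in }\R^{1+d}.
\end{equation}
\end{prop}

The last step removes the truncation.

\begin{prop}\label{apriori}
Let $(p,q)$ be a bounce for $V_n$, where $n\le\infty$. Then:

(i) $G=(d+1)K$, $W=-dK$ and $S=2K>0$. Moreover, for every $t$,
$$\int_{\R^d}\frac{|j|^2}{4\rho}\,dx=\int_{\R^d}|\nabla\sqrt\rho|^2+V_n(\rho)\,dx .$$

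(ii) If $S\le\Lambda$, then $\log\rho$ is bounded in the H\"older space $C^{1/2}(\R^{1+d})$ by a constant depending only on $\Lambda$, $\alpha$ and $C_0$.
\end{prop}

\section{Preliminary estimates}

\subsection{A Sobolev inequality in $\E$}

Let $\Gamma$ be the heat kernel. Fix $h\in C_c^\infty((1,2))$ with $h\ge0$ and $\int_\R h=1$, and set $k_s(t,x)=s^{-1}h(t/s)\Gamma(t,x)$. This is a nonnegative Schwartz function of integral one.

Let $\omega\in\E$. Then $u$ and $F=j+\nabla\rho$ belong to $L^1+L^2$, and $\p_tu-\Delta u=-\dv F$. Duhamel's formula gives
$$u-e^{s\Delta}u(\cdot-s)=-({\bf 1}_{\{0<t<s\}}\nabla\Gamma)*F .$$
Since $e^{s\Delta}u(\cdot-s)\to0$ in $\mathcal D'$ as $s\to\infty$, we also have $e^{s\Delta}u(\cdot-s)=-({\bf 1}_{\{t>s\}}\nabla\Gamma)*F$. Write $F=F_1+F_2$ with $F_i\in L^i$. Averaging in $s$ and using Young's inequality, we get
\begin{gather}
u-k_s*u=v_1+v_2,\qquad\|v_i\|_{L^i}\le C\sqrt s\,\|F_i\|_{L^i},\label{high}\\
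\|k_s*u\|_{L^\infty}\le Cs^{-(d+1)/2}\|F_1\|_{L^1}+Cs^{-d/4}\|F_2\|_{L^2}.\label{low}
\end{gather}
Since $(|v_1+v_2|-\beta/2)_+\le|v_1|+v_2^2/\beta$, it follows from \eqref{high} that
\begin{equation}\label{alt}
\|k_s*u\|_{L^\infty}\le\frac\beta2\quad\Longrightarrow\quad\int(|u|-\beta)_+\le C_\beta\big(\sqrt s\,\|F_1\|_{L^1}+s\|F_2\|_{L^2}^2\big).
\end{equation}

\begin{lem}\label{sob}
For $0<\beta\le1$ and $\omega\in\E$ we have $\int(|u|-\beta)_+\le C_\beta A(\omega)^{1/\theta}$.
\end{lem}

\noindent{\it Proof.} If $A=0$ then $u=0$. Otherwise we may assume $A=1$, by dilation. The quantity $m=\int(|u|-\beta)_+$ is finite, and $\int_{\{\rho>4\}}\rho\le2m$. Taking $F_1=F{\bf 1}_{\{\rho>4\}}$, we have $\|F_1\|_{L^1}\le C\sqrt m$ and $\|F_2\|_{L^2}\le C$. By \eqref{low}, we can use \eqref{alt} with $s=C_\beta(1+m)^{1/(d+1)}$. This gives $m\le C_\beta(1+m)^{3/4}$. \carre

We call a subset of $\E$ {\it bounded} if $A$ and $\|\sqrt\rho-1\|_{L^2}$ are bounded on it. For $0<s<1$ we put $\omega^s=(1-s)\,k_s*\omega$.

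\begin{lem}\label{approx}
(i) A bounded sequence in $\E$ has a subsequence which converges in $\mathcal D'$ to some $\omega\in\E$, the densities converging in $L^1_{loc}$. The functional $A$ is lower semicontinuous for this convergence.

(ii) We have $\omega^s\in\E$, $1+u^s\ge s$ and $A(\omega^s)\le A(\omega)$. If $\omega$ stays in a bounded set, then $\|u^s-u\|_{L^1+L^2}\le C\sqrt s$ and, for fixed $s$, $\omega^s$ is bounded in every $H^k(\R^{1+d})$.

(iii) For each $\omega\in\E$ there are $\omega_k\in\E\cap C_c^\infty$ with $u_k\to u$ in $L^1+L^2$ and $\limsup A(\omega_k)\le A(\omega)$.
\end{lem}

\noindent{\it Proof.} On a bounded set, $u$, $j$ and $F$ are bounded in $L^1+L^2$. Thus \eqref{high} gives the compactness of $\rho$ in $L^1_{loc}$, hence of $\sqrt\rho$ in $L^2_{loc}$. Taking weak limits of $j/\sqrt\rho$ and $\nabla\sqrt\rho$ in $L^2$ proves (i). Part (ii) follows from Jensen's inequality and \eqref{high}. Finally, $\omega^s$ is a divergence free vector field on $\R^{1+d}$. It is therefore a limit in $H^3\subset L^\infty$ of smooth, compactly supported, divergence free fields. Since $1+u^s\ge s$, this proves (iii). \carre

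\subsection{A two-sided Harnack inequality}

\begin{lem}\label{harnack}
Let $\nu>5/2$ and $M\ge1$. Let $w\in L^\infty$ satisfy $w\ge-M$ and $\|(w-M)_+\|_{L^\nu}\le M$. Let $p,q$ be positive solutions of \eqref{lin}, and $\rho=pq$. Assume that every time interval of length one contains some $t_0$ such that
\begin{equation}\label{good}
\int_Q\Big[(|u|-\tfrac12)_++\rho|\nabla\log p|^2+\rho|\nabla\log q|^2\Big](t_0,x)\,dx\le M
\end{equation}
for all cubes $Q\subset\R^d$ of side $8M$. Then $|\log\rho|\le C$, and the oscillations of $\log p$ and $\log q$ on unit balls of $\R^{1+d}$ are at most $C$, where $C=C(M,\nu)$.
\end{lem}

\noindent{\it Proof.} Positive solutions are represented by the fundamental solution \cite{Ar}. By the Feynman--Kac formula, the latter is $\Gamma$ times the expectation of $\exp(-\int w)$ along a Brownian bridge. Consider a bridge over $[s,t]$ with $t-s\le2$. At time $\tau$ its law is Gaussian, with variance comparable to $\min(\tau-s,t-\tau)$. Since $\nu>1+d/2$, its space-time density is bounded in $L^{\nu'}$, whatever the endpoints. By Jensen's inequality the expectation therefore lies between $e^{-C}$ and $e^{2M}$. Hence
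\begin{equation}\label{FK}
p(t)\asymp e^{(t-s)\Delta}p(s),\qquad q(s)\asymp e^{(t-s)\Delta}q(t)\qquad\mbox{for }0\le t-s\le2 .
\end{equation}

Let $t_0$ satisfy \eqref{good}. Put $f=\log e^\Delta p(t_0-1)$ and $g=\log e^\Delta q(t_0+1)$. By \eqref{FK}, these functions differ from $\log p(t_0)$ and $\log q(t_0)$ by at most $C$. By H\"older's inequality, $f+|x|^2/4$ and $g+|x|^2/4$ are convex.

Let $H=f+g$, and let $Q$ be the cube of side $8M$ centered at $x$. Convexity, Jensen's inequality and \eqref{good} give
$$H(x)\le C+\frac1{|Q|}\int_Q\log\rho(t_0)\le C+\log\Big(\frac1{|Q|}\int_Q\rho(t_0)\Big)\le C .$$
By \eqref{good} there is also $x_0\in Q$ with $\rho(t_0,x_0)\ge1/4$. The upper bound at the point $2x_0-x$ then yields
$$H(x)\ge2H(x_0)-H(2x_0-x)-|x-x_0|^2\ge-C .$$
Thus $\rho(t_0)\asymp1$ on $\R^d$.

Now \eqref{good} and Poincar\'e's inequality show that $f$ is at distance at most $C$ from a constant in $L^1(Q)$. Being semiconvex, $f$ has oscillation at most $C$ on the concentric half cube. Consequently
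$$|\log p(t_0,x)-\log p(t_0,y)|\le C(1+|x-y|),$$
and \eqref{FK} gives $p(t,x)\asymp p(t_0,x)$ for $t_0\le t\le t_0+2$. Any unit time interval lies in such an interval $[t_0,t_0+2]$, so the bound on the oscillation of $\log p$ follows. The argument for $q$ is the same, with time reversed. Together with $\rho(t_0)\asymp1$, these bounds give $\rho\asymp1$ everywhere. \carre

For a solution of \eqref{lin} we have
\begin{equation}\label{logs}
2\rho\nabla\log p=\nabla\rho-j,\qquad2\rho\nabla\log q=\nabla\rho+j,
\end{equation}
so the last two terms in \eqref{good} add up to twice the integrand of $A$.

\section{Proof of Theorem \ref{exist}}

\subsection{Proof of Proposition \ref{min}}

There is a radial $g\in C_c^\infty(\R^d)$ with $g>-1$, $\int g\,dx=0$ and $\int V(1+g)\,dx<0$. Indeed, give $1+g$ a value at which $V<0$ on a large ball, and compensate the mass by a small perturbation spread over a much larger annulus. By (A1) the cost of this perturbation is arbitrarily small. Write $g=\dv Z$ with $Z\in C_c^\infty$ radial. The pair $(\eta(t)g,-\eta'(t)Z)$ has $W<0$ if the cutoff $\eta$ equals $1$ on a long enough interval. So $B(V)\le B_{\rm rad}(V)<\infty$. As $V_n\le V$, the infima for $V_n$ do not exceed those for $V$.

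In the rest of the proof $W$ refers to $V_n$. For small $\beta>0$ we have
\begin{equation}\label{coer}
V_n(\rho)\ge c(\sqrt\rho-1)^2-C(|u|-\beta)_+ .
\end{equation}
Let $I=\inf\{A(\omega):W(\omega)=-1\}$. By Lemma \ref{sob}, $I>0$. By dilation, $B(V_n)=(1-\theta)\theta^{d/2}I^{1+d/2}$ and
\begin{equation}\label{iso}
A(\omega)\ge I\,(-W(\omega))_+^\theta\qquad\mbox{for all }\omega\in\E .
\end{equation}

\noindent{\bf Step 1.} {\it A nonzero limit.} Let $W(\omega_k)=-1$ and $A(\omega_k)\to I$. By \eqref{coer} and Lemma \ref{sob}, the sequence is bounded in $\E$ and $\int(|u_k|-\beta)_+\ge c$. For a fixed small $s$, \eqref{alt} then shows that $\|k_s*u_k\|_{L^\infty}>\beta/2$. After translations, a subsequence converges as in Lemma \ref{approx} (i) to some $\omega$ with $u\not\equiv0$. In particular $A(\omega)>0$.

\medskip
\noindent{\bf Step 2.} {\it The limit is a minimizer.} Fix $s\in(0,1)$ and put $\omega_k'=\omega_k^s-\omega^s$. This sequence is bounded in every Sobolev space, and tends to zero locally uniformly with all its derivatives. Since $u^s\to0$ at infinity, we have $1+u_k'\ge s/2$ for large $k$, so $\omega_k'\in\E$.

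The integrands of $A$ and $W$ are $C^2$ functions of $z=(u,\nabla u,j)$ for $u>-1$, and they vanish to second order at $z=0$. If $\Phi$ is either of them, then $\Phi(z^s+z_k')-\Phi(z^s)-\Phi(z_k')$ tends to zero locally uniformly. Outside a large ball it is bounded by $C|z^s|(|z^s|+|z_k'|)$. Hence
$$A(\omega_k^s)=A(\omega^s)+A(\omega_k')+o(1),\qquad W(\omega_k^s)=W(\omega^s)+W(\omega_k')+o(1).$$
Since $|V_n'(\rho)|\le C\min(1,|u|)$, Lemma \ref{approx} (ii) gives $|W(\omega_k^s)+1|+|W(\omega^s)-W(\omega)|\le C\sqrt s$. Put $m=-W(\omega)$. We apply \eqref{iso} to $\omega_k'$, let $k\to\infty$ and then $s\to0$. This yields
\begin{equation}\label{split}
I\ge A(\omega)+I(1-m)_+^\theta .
\end{equation}
As $A(\omega)>0$, we have $m>0$. Then \eqref{iso} gives $m^\theta+(1-m)_+^\theta\le1$. Since $\theta<1$, this forces $m=1$ and $A(\omega)=I$.

\medskip
\noindent{\bf Step 3.} {\it Conclusion.} Translate time so that $\int_{\{t>0\}}V_n(\rho)=-1/2$. Extend the restrictions of $\omega$ to $\{t>0\}$ and $\{t<0\}$ as reversible pairs. Both extensions belong to $\E$ and have $W=-1$, and their values of $A$ add up to $2I$. So both are minimizers, and we may assume that $\omega$ is reversible.

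Let $\omega'\in\E$. We write \eqref{iso} for $\omega+\tau(\omega'-\omega)$, use the convexity of $A$ and let $\tau\to0^+$. This gives
$$A(\omega')-A(\omega)+\theta I\int V_n'(\rho)(u'-u)\ge0 .$$
Therefore $\omega_b$ with $b^2=\theta I$ has the required minimizing property. Its action is $b^dI-b^{d+2}=B(V_n)$.

In the radial case, the functions $k_s*u_k$ of Step 1 are radial, uniformly Lipschitz and bounded in $L^2$. Since $d\ge2$, they can exceed $\beta/2$ in modulus only for $|x|\le C$. So translations in time suffice, and the whole argument stays within radial pairs. The last inequality extends to all $\omega'\in\E$ by averaging $\omega'$ over $O(d)$. \carre

\subsection{Proof of Proposition \ref{reg}}

Denote the given minimizer by $\omega_*$, and let $\mathcal F(\omega)=A(\omega)+\int wu$. Put $\vartheta(s)=\sqrt{1+s^2}-1$ and $N=\|w\|_{L^\infty}+2$, so that
\begin{equation}\label{young}
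ws+N\vartheta(s)\ge\vartheta(s)-w^2\qquad\mbox{for all }s\in\R .
\end{equation}
We regard $\mathbb T_L=[-L,L)^{1+d}$ as a torus, and we minimize
$$\mathcal F_L(\omega)=\int_{\mathbb T_L}\frac{|j|^2+|\nabla\rho|^2}{4\rho}+wu+N\vartheta(\rho-\rho_*)$$
among periodic solutions of the continuity equation such that $\rho\ge0$ has mean one. Estimate \eqref{high} holds on the torus and gives compactness of the densities in $L^1$. Hence there is a minimizer $\omega_L$. Comparison with $\omega=0$ and \eqref{young} give
\begin{equation}\label{torus}
\int_{\mathbb T_L}\frac{|j_L|^2+|\nabla\rho_L|^2}{4\rho_L}+\vartheta(\rho_L-\rho_*)\le C,
\end{equation}
with $C$ independent of $L$. By convexity of $A$, the pair $\omega_L$ also minimizes $A+\int w_L\rho$ in the same class, where $w_L=w+N\vartheta'(\rho_L-\rho_*)$.

We apply the Krein--Rutman theorem to the period map of $\p_t-\Delta+w_L$ and to its adjoint (see \cite{He}). It gives $\lambda_L$ with $|\lambda_L|\le\|w_L\|_{L^\infty}\le2N$, and positive periodic solutions $p_L,q_L$ of \eqref{lin} with potential $w_L-\lambda_L$. They belong to $W^{2,1}_r$ for all $r<\infty$. We normalize $p_Lq_L$ to have mean one.

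Let $\omega$ be a competitor with $A<\infty$. Then $\sqrt\rho\in L^\infty_tL^2_x\cap L^2_tH^1_x$, so $\rho\in L^{1+2/d}$. We may therefore multiply the identities
$$w_L-\lambda_L=(-\p_t+\Delta)\log p_L+|\nabla\log p_L|^2=(\p_t+\Delta)\log q_L+|\nabla\log q_L|^2$$
by $\rho$ and integrate by parts. Taking the half sum, we obtain
$$A(\omega)+\int_{\mathbb T_L}(w_L-\lambda_L)\rho=\int_{\mathbb T_L}\frac{|\nabla\rho-j-2\rho\nabla\log p_L|^2+|\nabla\rho+j-2\rho\nabla\log q_L|^2}{8\rho}.$$
By \eqref{logs}, the right-hand side vanishes for the pair associated with $(p_L,q_L)$. Hence it vanishes for $\omega_L$. It follows that $\rho_L/(p_Lq_L)$ does not depend on $x$. Conservation of mass then gives $\rho_L=p_Lq_L$, and so $j_L=p_L\nabla q_L-q_L\nabla p_L$.

By \eqref{torus}, Lemma \ref{harnack} applies for large $L$ with $M$ independent of $L$. We multiply $p_L$ and divide $q_L$ by a constant, so that $p_L(0)=1$. By interior parabolic estimates, a subsequence converges locally uniformly, with its spatial gradients, to positive functions $p,q$ such that $pq\asymp1$. We may also assume $\lambda_L\to\lambda$. The pair $\omega$ associated with $(p,q)$ belongs to $\E$, by \eqref{torus}.

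Any $\omega'\in\E\cap C_c^\infty$ is a competitor for large $L$. Fatou's lemma, which applies thanks to \eqref{young}, gives
$$\mathcal F(\omega)+N\int\vartheta(\rho-\rho_*)\le\mathcal F(\omega')+N\int\vartheta(\rho'-\rho_*).$$
By Lemma \ref{approx} (iii), the infimum of the right-hand side is at most $\mathcal F(\omega_*)\le\mathcal F(\omega)$. Hence $\rho=\rho_*$ and $\mathcal F(\omega)=\mathcal F(\omega_*)$. Strict convexity in $j$ gives $j=j_*$. In particular $w_L\to w$ almost everywhere, and $(e^{-\lambda t}p,e^{\lambda t}q)$ solves \eqref{lin}. \carre

\subsection{Proof of Proposition \ref{apriori}}

The function $w=V_n'(\rho)$ is bounded, and \eqref{good} holds by Lemma \ref{sob} and \eqref{logs}. By Lemma \ref{harnack} and interior estimates, $\rho\asymp1$ and all derivatives of $\log p$ and $\log q$ of positive order are bounded. For the moment the constants depend on the solution.

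The field $X=\nabla\log p\in L^2$ solves $(\p_t-\Delta)X=\nabla(|X|^2-w)$, and $|X|^2-w\in L^2$. The Fourier transform gives $\nabla X\in L^2$. The same holds for $\nabla\log q$. We iterate, using $\nabla\rho=\rho(\nabla\log p+\nabla\log q)$ and, for time derivatives, the equations. Thus $u$ and all derivatives of positive order of $\log p$ and $\log q$ belong to $L^2$. This justifies the integrations below.

\medskip
$(i)$ Let $\varphi=\frac12\log(q/p)$, so that $j=2\rho\nabla\varphi$. System (B) is equivalent to
$$\p_t\rho+2\dv(\rho\nabla\varphi)=0,\qquad\p_t\varphi+|\nabla\varphi|^2+\frac{\Delta\sqrt\rho}{\sqrt\rho}=V_n'(\rho).$$
These are the Euler--Lagrange equations of the Lagrangian $|\nabla\sqrt\rho|^2+V_n(\rho)-u\,\p_t\varphi-\rho|\nabla\varphi|^2$. Its energy-momentum tensor is divergence free and integrable, so its entries have integral zero. The time-time entry gives $K=G+W$. Its integral in $x$ is constant in time, so this identity also holds at each $t$. The spatial trace gives
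$$(d-2)(G-K)+d\Big(W-\int u\,\p_t\varphi\Big)=0 .$$
The divergence free field $(u,j)$ is orthogonal in $L^2$ to $(\p_t\varphi,\nabla\varphi)$, that is, $\int u\,\p_t\varphi=-2K$. These three relations yield $G=(d+1)K$ and $W=-dK$. Finally $G>0$, because $u\not\equiv0$.

\medskip
$(ii)$ By $(i)$, $A\le C\Lambda$. We use the second order identity of mean field games (see \cite{LL}, \cite{GPV}). Let $\p$ be one of $\p_t,\p_{x_1},\dots,\p_{x_d}$, and put $f=\p\log p$, $g=\p\log q$. Then
$$\p_tf-\Delta f-2X\cdot\nabla f=-\p w,\qquad\p_t\rho+\Delta\rho-2\dv(\rho X)=0 .$$
Multiplying the first equation by $\rho f$, we get $\int\rho|\nabla f|^2=-\int\rho f\,\p w$. The same identity holds for $g$. Since $\rho(f+g)=\p\rho$,
$$H:=\int\rho\big(|\nabla f|^2+|\nabla g|^2\big)=-\int V_n''(\rho)(\p\rho)^2 .$$
By \eqref{Vn},
\begin{equation}\label{second}
H+\frac1{C_0}\int_{\{\rho<n\}}\rho^{\alpha-1}(\p\rho)^2\le C_0\int\frac{(\p\rho)^2}\rho .
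\end{equation}
For a spatial derivative, the right-hand side is at most $4C_0G$. For $\p=\p_t$, the continuity equation gives
$$\int\frac{(\p_t\rho)^2}\rho=\int j\cdot\nabla(f+g)\le\sqrt{8KH}.$$
Hence $H\le8C_0^2K$, and the right-hand side of \eqref{second} is at most $8C_0^2K$.

Consequently $z=\big(\min(\rho,n)^{(\alpha+1)/2}-2^{(\alpha+1)/2}\big)_+$ satisfies $\|\nabla_{t,x}z\|_{L^2}\le C$. By Lemma \ref{sob}, $|\{z>0\}|\le C$. Since $1+d\le4$, the Sobolev inequality gives $\|z\|_{L^4}\le C$. By \eqref{Vn},
$$-C\le w\le C+Cz^{2\alpha/(\alpha+1)}.$$
So Lemma \ref{harnack} applies with $\nu=2(\alpha+1)/\alpha>5/2$ and $M=M(\Lambda,\alpha,C_0)$. It bounds $\log\rho$, and hence $w$. The H\"older bound follows from interior estimates for \eqref{lin}. \carre

\subsection{Proof of Theorem \ref{exist} completed}

By Proposition \ref{apriori} (i), a bounce satisfies $W=-\theta A<0$. Hence $\inf V<0$. Moreover, the maximum in \eqref{B} is attained at $b=1$, so $S\ge B(V)$.

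Conversely, let $\inf V<0$. Propositions \ref{min} and \ref{reg} and parabolic regularity give a reversible bounce for $V_n$, of action $B(V_n)\le B(V)$. By Proposition \ref{apriori} (ii), its density is bounded independently of $n$. For large $n$ it is therefore a bounce for $V$, and its action must be $B(V)$. As $u\in L^2$ is uniformly continuous, it tends to zero at infinity.

By reversibility and \eqref{logs}, the quotient $q(-t,x)/p(t,x)$ does not depend on $x$. Its numerator and denominator solve the same linear equation, so it is constant. We make it equal to $1$ by replacing $(p,q)$ with $(cp,q/c)$. Since $j(0,\cdot)=0$, the statement on the energy follows from Proposition \ref{apriori} (i). The radial case is identical. \carre

\section{Proof of Theorem \ref{spin}}

We use the scheme developed for transonic travelling waves in \cite{BGS} and \cite{CM}. Test functions bound the action, the density is then shown to be close to $1$, and the rescaled solutions turn out to be a minimizing sequence for the limit problem.

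If $(U,J)\in\E_0$, then $U=-\nabla\Gamma*(J+\nabla U)$, and $\nabla\Gamma$ belongs to weak $L^{(d+2)/(d+1)}$. Hence $\|U\|_{L^{2/\theta}}^2\le CA_0$. Since $2/\theta>3$ for $d\le3$,
\begin{equation}\label{cubic}
\int|U|^3\le\frac14\int U^2+CA_0^{1/\theta}.
\end{equation}
In particular $B_0>0$. Multiples of a pair with $\int U^3>0$ show that $B_0<\infty$.

By assumption, $V_\e(1+u)=\e^2u^2+(\gamma+o(1))u^3$ as $(\e,u)\to0$. So, for pairs related by \eqref{ansatz} and such that $\|u\|_{L^\infty}\to0$,
\begin{equation}\label{exp}
\mu_\e^{-1}A=(1+o(1))A_0,\qquad\mu_\e^{-1}W=W_0+o(1)\int|U|^3 .
\end{equation}
Smooth compactly supported pairs are dense in $\E_0$. Using them in \eqref{B}, we find that $V_\e$ takes negative values for small $\e$ and that $\limsup\mu_\e^{-1}B(V_\e)\le B_0$.

Let $\omega_\e$ be a least action bounce and $(U_\e,J_\e)$ its rescaling. Then $A(\omega_\e)=B(V_\e)/(1-\theta)\to0$. Lemma \ref{sob} and the H\"older bound of Proposition \ref{apriori} imply $\|u_\e\|_{L^\infty}\to0$. Thus \eqref{exp} applies, and $A_0(U_\e,J_\e)$ is bounded. The identity $W=-\theta A$ gives
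$$\frac\theta2A_0+\int U_\e^2\le2\int|U_\e|^3\qquad\mbox{for small }\e .$$
With \eqref{cubic} we get $\theta A_0+\int U_\e^2\le CA_0^{1/\theta}$. So $(U_\e,J_\e)$ is bounded in $\E_0$, $A_0\ge c>0$ and $W_0=-\theta A_0+o(1)$. The definition of $B_0$ now gives
$$B_0\le(1-\theta)A_0(U_\e,J_\e)+o(1)=\mu_\e^{-1}B(V_\e)+o(1).$$
This proves the asymptotic formula. It also shows that $(U_\e,J_\e)$ is minimizing for $B_0$.

By \eqref{high} and interpolation between $L^2$ and $L^{2/\theta}$, $\|U_\e-k_s*U_\e\|_{L^3}\to0$ as $s\to0$, uniformly in $\e$. Since $\|U_\e\|_{L^3}\ge c$ and $\|U_\e\|_{L^2}\le C$, we have $\|k_s*U_\e\|_{L^\infty}\ge c$ for some fixed $s$. After translations, a subsequence thus converges weakly in $\E_0$ to some $(U,J)$ with $U\ne0$. By \eqref{high} we may assume $U_\e\to U$ almost everywhere.

The quadratic terms of $A_0$ and $W_0$ split between the limit and the remainder. So does the cubic term, by the Brezis--Lieb lemma \cite{BrL2}. Arguing as for \eqref{split}, we find that $A_0$ and $W_0$ converge to their values at $(U,J)$. Hence $(\nabla U_\e,J_\e)$ converges in $L^2$. Then $U_\e$ converges in $L^{2/\theta}$ and in $L^3$, and the convergence of $W_0$ gives convergence in $L^2$.

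The limit achieves $B_0$ and satisfies $W_0=-\theta A_0$. Its Lagrange multiplier $\theta A_0/(-W_0)$ is therefore $1$, so it is a critical point of $A_0+W_0$. The variations $(\Delta\xi,-\nabla\p_t\xi)$ with $\xi\in C_c^\infty$ give \eqref{KP}. \carre

\section{Proof of Theorem \ref{thin}}

As in the theory of phase transitions \cite{Mo}, we detect the vacuum by means of
$$\chi(\rho)=\frac2\sigma\int_{\min(\sqrt\rho,1)}^1\sqrt{V_0(s^2)}\,ds\in[0,1].$$
We have $1-\chi=O(\rho)$ near $0$ and $\chi=O(u^2)$ near $1$. Let $\widetilde V_\delta=V_\delta+\delta\chi$. The assumptions imply $\widetilde V_\delta=(1+O(\delta))V_0$ on bounded intervals, and (A2) gives $\widetilde V_\delta\ge c\rho^2$ for large $\rho$. Hence, for small $\delta$,
\begin{equation}\label{well}
(u+\chi)^2+\chi(1-\chi)\le C\,\widetilde V_\delta(\rho)\qquad\mbox{for all }\rho\ge0 .
\end{equation}
Throughout this section we use the variables $(\delta^{3/2}t,\delta x)$ and the current $\delta^{-1/2}j$, still denoted by $(t,x)$ and $j$. The continuity equation is unchanged, and
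\begin{equation}\label{macro}
\delta^{7/2}K=\int\frac{|j|^2}{4\rho},\qquad\delta^{7/2}G=\delta\int|\nabla\sqrt\rho|^2,\qquad\delta^{7/2}W=Y-m,
\end{equation}
where $Y=\delta^{-1}\int\widetilde V_\delta(\rho)$ and $m=\int\chi(\rho)$.

\subsection{The upper bound}

Let $r(t)$ be the solution of $\pi r^3\dot r^2=4\pi\sigma r^2-\frac{4\pi}3r^3$ which goes from $0$ to $3\sigma$ and back, extended by zero. It has compact support. Computing Beta integrals, we find
$$\int_\R\pi r^3\dot r^2\,dt=\frac{T_*}2,\qquad\int_\R4\pi\sigma r^2\,dt=4T_*,\qquad\int_\R\frac{4\pi}3r^3\,dt=\frac72T_* .$$
Fix $\eta>0$. By truncating the solution of $g'=\sqrt{V_0(g^2)}$, we obtain a nondecreasing Lipschitz function $g$, equal to $0$ on some $(-\infty,-\ell]$ and to $1$ on $[0,\infty)$, such that $\int_\R g'^2$ and $\int_\R V_0(g^2)$ are within $\eta$ of $\sigma/2$. We take
$$\rho=g^2\Big(\frac{|x|-r(t)}\delta\Big),\qquad j=\dot r(t)\,\frac x{|x|^3}\int_0^{|x|}s^2\p_s\rho(t,s)\,ds .$$
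This radial pair solves the continuity equation, and $|j|\le|\dot r|\,\rho\min(1,r^2/|x|^2)$. By dominated convergence, as $\delta\to0$,
$$\limsup\delta^{7/2}K\le\frac{T_*}2,\qquad\delta^{7/2}G\to2T_*+O(\eta),\qquad Y\to2T_*+O(\eta),\qquad m\to\frac72T_* .$$
We insert these values in \eqref{B}, with $\theta=3/5$, and let $\eta\to0$. This gives
\begin{equation}\label{upper}
\limsup_{\delta\to0}\delta^{7/2}B_{\rm rad}(V_\delta)\le T_* .
\end{equation}

\subsection{The lower bound without symmetry}

Consider any bounce for $V_\delta$. Put $T=\delta^{7/2}S$, $e=u+\chi$ and
$$P(t)=\sigma\int_{\R^3}|\nabla\chi(\rho)|\,dx,\qquad P=\int_\R P(t)\,dt .$$
By Proposition \ref{apriori} (i), the three quantities in \eqref{macro} equal $T/2$, $2T$ and $-3T/2$. With the Cauchy--Schwarz inequality and \eqref{well}, this gives
\begin{equation}\label{rel}
m=Y+\frac32T,\qquad P^2\le8(1+C\delta)\,TY,\qquad\int e^2+\chi(1-\chi)\le C\delta m .
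\end{equation}
Since $\sqrt\rho\le1+|e|$, we can write $j=j_1+j_2$ with
\begin{equation}\label{j12}
\|j_2\|_{L^2}^2\le2T,\qquad\|j_1\|_{L^1}\le\sqrt{2T}\,\|e\|_{L^2}.
\end{equation}
Let $u^h$ denote the mollification of $u$ in $x$ by a radial kernel at scale $h$. Let $\bar u$ be the further mollification of $u^h$ in $t$ at scale $\tau$. Then
$$\chi+\bar u=(\chi-\chi^h)+e^h+(\bar u-u^h).$$
The first term is $O(hP)$ in $L^1$. By the continuity equation, the last one is a sum of two terms which are $O(\tau h^{-1}\|j_i\|_{L^i})$ in $L^i$, $i=1,2$. Therefore
\begin{equation}\label{moll}
\int\min\big(|\chi+\bar u|,|\chi+\bar u|^2\big)\le C\Big(hP+\delta m+\frac{\tau^2T}{h^2}\Big).
\end{equation}
We also have $\|u\|_{L^2}^2\le Cm$, so $\|\bar u\|_{L^\infty}^2\le Cm/(\tau h^3)$. Choose $\tau=C_1mh^{-3}$, with $C_1$ so large that $|\bar u|\le1/4$. The left-hand side of \eqref{moll} is then at least $|\{\chi>1/2\}|/16\ge(1-C\delta)m/16$. For small $\delta$ we deduce
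$$m\le C\big(hP+m^2Th^{-8}\big)\qquad\mbox{for all }h>0 .$$
The choice $h=m/(2CP)$ gives $m^7\le CTP^8$. By \eqref{rel},
\begin{equation}\label{mT}
(3T/2)^3\le m^3\le CT^5 .
\end{equation}
Thus $T\ge c>0$. By Theorem \ref{exist}, $B(V_\delta)\ge c\,\delta^{-7/2}$.

\subsection{Proof of Theorem \ref{thin} completed}

Take radial bounces of action $B_{\rm rad}(V_\delta)$ along a sequence $\delta\to0$. By \eqref{upper}, \eqref{rel} and \eqref{mT}, the numbers $T,Y,m,P$ are bounded. Along a subsequence they converge to $T_0>0$, $Y_0$, $m_0$, $P_0$, with
\begin{equation}\label{lim}
m_0=Y_0+\frac32T_0,\qquad P_0^2\le8T_0Y_0 .
\end{equation}
It remains to show that $T_0\ge T_*$.

\medskip
\noindent{\bf Step 1.} {\it Compactness.} Fix $0<\eta<m_0$. We use \eqref{moll} with $h$ small and $\tau=h^2$. The functions $\bar u$ are radial, uniformly Lipschitz and bounded in $L^2$. So $|\bar u|\le1/4$ for $|x|\ge L$ if $L$ is large. With \eqref{rel}, we obtain for all large $L$
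\begin{equation}\label{tight}
\limsup_{\delta\to0}\int_{\{|x|>L\}}\chi\le\eta .
\end{equation}
Let $0\le\phi\le1$ be a radial cutoff, equal to $1$ for $|x|\le L$ and to $0$ for $|x|\ge2L$, with $\int|\nabla\phi|^2dx\le CL$. Set
$$f_\delta(t)=-\int u\phi\,dx,\qquad v_\delta(t)=\int\chi\phi\,dx .$$
Then $v_\delta$ is bounded and $v_\delta-f_\delta\to0$ in $L^2(\R)$. By \eqref{j12}, $f_\delta'=-\int j\cdot\nabla\phi\,dx$ is bounded in $L^2(\R)$, up to a term which tends to zero in $L^1(\R)$. We translate time so that $f_\delta(0)\ge\sup f_\delta-\delta$.

By \eqref{moll} and \eqref{rel}, a subsequence of $\chi$ converges in $L^1_{loc}$ to the indicator of a set $E$ with radial sections $E_t$, and $|E|\le m_0$. The currents converge in $\mathcal D'$ to a radial field $J$, with
$$\p_t{\bf 1}_E=\dv J,\qquad\int|J|^2\le2T_0 .$$
Moreover, $f_\delta$ converges locally uniformly to $f(t)=\int_{E_t}\phi\,dx$, and $\sup f_\delta\to f(0)=\max f$. We write $f=\frac{4\pi}3r^3$ and $a=r(0)$. Since $f(0)^3\le C\|f\|_{L^1}\|f'\|_{L^2}^2$,
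\begin{equation}\label{aL}
a^9\le CL,
\end{equation}
with $C$ independent of $L$.

\medskip
\noindent{\bf Step 2.} {\it The surface energy.} We use H\"older's inequality, the isoperimetric inequality in the form $\|\chi\|_{L^{3/2}(\R^3)}\le(36\pi)^{-1/3}\|\nabla\chi\|_{L^1(\R^3)}$, and $\chi-\chi^{4/3}\le\chi(1-\chi)$. They give
$$v_\delta(t)\le\Big(\frac{v_\delta(t)}{36\pi}\Big)^{1/3}\frac{P(t)}\sigma+\int\chi(1-\chi)\,dx .$$
For each $\beta>0$, the measure of $\{v_\delta>f(0)+\beta\}$ tends to zero. Hence
$$\int_\R\Big(v_\delta(t)-\frac a{3\sigma}P(t)\Big)_+dt\to0 .$$
In view of \eqref{tight}, this implies $a>0$. Put $\lambda=3\sigma/a$ and $\mathcal U(t)=\sigma\,{\rm Per}(E_t)-\lambda f(t)$, which is nonnegative by the isoperimetric inequality. Fatou's lemma, the lower semicontinuity of the perimeter and \eqref{tight} yield
\begin{equation}\label{U}
\int_\R\mathcal U\,dt\le P_0-\lambda(m_0-\eta).
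\end{equation}

\noindent{\bf Step 3.} {\it The kinetic energy.} Let $\mathcal K(t)=\int|J|^2dx$. We claim that, if $L$ is large,
\begin{equation}\label{KU}
\mathcal K\,\mathcal U\ge\sigma r\Big(1-\frac ra\Big)f'^2\qquad\mbox{for almost every }t .
\end{equation}
We may assume $f(t)>0$. Let $R(t)$ be the essential supremum of $|x|$ on $E_t$. As $E_t$ is radial and has finite measure, ${\rm Per}(E_t)\ge4\pi R^2$. Also $R\ge r$.

For almost every $s>0$, the function $t\mapsto|E_t\cap\{|x|<s\}|$ belongs to $H^1_{loc}$, and its derivative is the flux of $J$ through $\{|x|=s\}$. This function coincides with $f$ on $\{R<\min(s,L)\}$, so the two derivatives agree almost everywhere on that set. Thus, for almost every $t$ with $R(t)<L$, we have $|J|=|f'|/(4\pi|x|^2)$ on $\{|x|>R(t)\}$. It follows that
$$\mathcal K\,\mathcal U\ge f'^2\,\frac{4\pi\sigma R^2-\lambda f}{4\pi R}\ge f'^2\,\frac{4\pi\sigma r^2-\lambda f}{4\pi r},$$
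which is \eqref{KU}. If $R(t)\ge L$, then $\mathcal U\ge4\pi\sigma(L^2-a^2)$, while $f'=-\int J\cdot\nabla\phi\,dx$ gives $\mathcal K\ge f'^2/(CL)$. By \eqref{aL}, $\mathcal K\,\mathcal U\ge\sigma af'^2$ for large $L$. The claim is proved.

\medskip
\noindent{\bf Step 4.} {\it Conclusion.} Since $f\in L^1(\R)$, the function $r$ takes all values in $(0,a]$ on each side of $t=0$. By the Cauchy--Schwarz inequality, \eqref{U}, \eqref{KU} and \eqref{LK},
$$\Big(2T_0\big(P_0-\lambda(m_0-\eta)\big)\Big)^{1/2}\ge\int_\R\sqrt{\mathcal K\,\mathcal U}\,dt\ge8\pi\sqrt\sigma\int_0^ar^{5/2}\sqrt{1-\frac ra}\,dr=T_*\lambda^{-7/2}.$$
We bound $\lambda^7(P_0-\lambda(m_0-\eta))$ by its maximum over $\lambda>0$, and then let $\eta\to0$. Using \eqref{lim}, we get
$$T_*^2\le\frac{T_0}4\Big(\frac78\Big)^7\frac{P_0^8}{m_0^7}\le\frac{T_0}4\Big(\frac78\Big)^7\frac{(8T_0Y_0)^4}{(Y_0+\frac32T_0)^7}.$$
The last expression is largest when $Y_0=2T_0$, and it then equals $T_0^2$. Hence $T_0\ge T_*$. Together with \eqref{upper}, this completes the proof. \carre

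\end{document}
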